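# The Hawking effect for fermions on extremal black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Hawking effect for massive charged Dirac fields when the end state of the collapse is an extremal Kerr–Newman black hole. The collapse need not have any symmetry, the metric need never become stationary, and the initial state is an arbitrary Hadamard state. At late times the modes issuing from the horizon are in a pure state, a Fermi sea of temperature zero whose Fermi level is fixed by the angular velocity and the electric potential of the horizon. If the far region is unperturbed and nothing comes in from infinity, the black hole radiates exactly when it rotates or the charge of the field exceeds its mass. Bound states, when they exist, remember the initial state. The proof follows the solution backwards in coordinates attached to one outgoing light ray, in which the degenerate horizon acquires surface gravity one. It includes an asymptotic completeness theorem for the extremal Kerr–Newman metric.

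## 1 Introduction

Hawking [Haw] predicted that a black hole formed by collapse radiates at the temperature $\kappa/2\pi$, where $\kappa$ is the surface gravity. His argument rests on an exponential Doppler effect of rate $\kappa$ and does not apply to extremal black holes, for which $\kappa=0$. Setting $\kappa=0$ in the final formula leaves the spontaneous emission found by Starobinsky [St], Unruh [Un] and Gibbons [Gi]. Whether a collapse really leads to this state has been debated. An eternal extremal black hole has no preferred temperature [HHR], and spherical models of the collapse have been interpreted in different ways [LRS], [Ga], [BFFP]. Kehle and Unger [KU] have since shown that extremal black holes can form in finite time from regular data.

The mathematical theory has mostly been developed for $\kappa>0$. Fredenhagen and Haag [FH] derived the radiation from the short distance behavior of the state; see [UU] for a recent discussion of this universality. Bachelot [Ba1], [Ba2], Melnyk [Me] and Drouot [Dr] treated spherical stars. Häfner [Hä] treated Dirac fields outside a rotating charged star with a subextremal Kerr–Newman exterior. Hadamard Unruh states on subextremal Kerr were constructed in [GHW], [HK].

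The closest result for $\kappa=0$ is due to Alford [Al]. It concerns massless neutral scalar fields outside a spherical charged star. On the classical side, Borthwick [Bo] developed scattering theory for Dirac fields on extreme Kerr–de Sitter. We know of no theorem on the Hawking effect for a rotating extremal black hole, or for an extremal collapse without symmetry. This paper provides one.

Let us describe it. The spacetime $\mathcal M$ is globally hyperbolic, and its metric and electromagnetic potential converge at late times to those of a Kerr–Newman black hole with $a^2+Q^2=M^2$. At a fixed radius outside the horizon no rate is required. Near the horizon the convergence is measured in a scale invariant way, and the rate $v^{-2-\epsilon}$ in advanced time is enough. The precise assumptions are (A1)–(A3) in Section 3.2.

Let $H$ be the Hamiltonian of a Dirac field of mass $m$ and charge $q$ outside the final black hole, acting on a Hilbert space $\mathcal H$. Let $J$ be the axial angular momentum, and put
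$$K=H-\Omega_HJ-q\Phi_H,\qquad \Omega_H=\frac{a}{M^2+a^2},\qquad \Phi_H=\frac{QM}{M^2+a^2}.$$
We shall show that $\mathcal H=\mathcal H^-_{\rm hor}\oplus\mathcal H^-_\infty\oplus\ker K$. The first two spaces consist of the solutions that come from the horizon and from infinity. Given a state $\omega$ on $\mathcal M$, we translate observables by a time $T$, let $T\to\infty$, and call the accumulation points the limit states of $\omega$.

**Theorem 1.1 (Hawking effect at zero temperature).** *Assume (A1)–(A3). Let $\omega$ be a Hadamard state and $\omega_\infty$ a limit state of $\omega$. Then*
$$\omega_\infty\big(\Psi^*(f)\Psi(f')\big)=\langle f',\mathbf 1_{\mathbb R^-}(K)f\rangle\qquad\text{for all } f\in\mathcal H^-_{\rm hor},\ f'\in\mathcal H. \tag{1.1}$$
*More precisely, $\omega_\infty$ is the product of the Fock state over $\mathcal H^-_{\rm hor}$ defined by (1.1) with a state over the orthogonal complement.*

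Thus the outgoing modes are filled up to the level $\Omega_HJ+q\Phi_H$ and empty above it, whatever the history of the collapse. The full statement is Theorem 5.2. It also identifies the state of the incoming modes, and Corollary 5.3 gives the emitted spectrum. The space $\ker K$ has no counterpart for $\kappa>0$, and Proposition 5.4 shows that no universal statement holds on it.

The method comes from [Hä]. There the solution is followed backwards in a radial coordinate adapted to the light rays. The Doppler effect then creates high frequencies in the radial direction only, and one can diagonalize the equation and follow its Hamiltonian flow in a narrow cone around that direction. In [Hä] this microlocal step is used on a bounded time interval, and the rest of the evolution is controlled through coefficients which decay exponentially because $\kappa>0$. Here we adapt the coordinate to each outgoing ray separately and rescale it along the ray. The same cone then controls the evolution on an interval of unbounded length.

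We do not treat bosons or back-reaction, which matters close to extremality (see [BKK]). We obtain no rate of convergence. Assumption (A3) is a hypothesis on the background; we do not derive it from the Einstein equations.

**Notations.** The signature is $(-,+,+,+)$, $D=-i\partial$, and scalar products are antilinear in the first argument. We write $\mathcal N^+$ (resp. $\mathcal N^-$) for the nonzero null covectors whose dual vector is future (resp. past) directed. The $\sigma_i$ are the Pauli matrices. From now on the unit of length is chosen so that $M^2+a^2=1$. Then $\Omega_H=a$ and $\Phi_H=QM$.

## 2 Strategy of the proof and organization of the article

### 2.1 The analytic problem

Take a wave packet that leaves the horizon with $K>0$ and is observed at time $T$. At the time of the collapse it lies at a distance of order $T^{-1}$ from the horizon and has a frequency of order $T^2$. We must show that it is then of positive frequency in the microlocal sense.

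There are three obstacles. The angular, mass and Coulomb terms are of long range at a degenerate horizon. The perturbation of the metric is a first order operator acting on a wave of frequency $T^2$, so Duhamel's formula does not control it. Finally, errors must be summed over a time $T$ with no exponential factor available.

### 2.2 Strategy of the proof

1. On the stationary background we show that the horizon channel is spanned by wave packets with an explicit profile as $t\to-\infty$.
2. On $[T-S,T]$, with $S$ large and fixed, the true evolution converges to the stationary one as $T\to\infty$.
3. For earlier times we use coordinates $(\tau,z)$ centered on the outgoing ray that carries the packet. In a tube around this ray the metric is uniformly close to a metric with a nondegenerate horizon at $z=0$.
4. We construct a microlocal cut-off to large radial frequencies of one sign. Its expectation increases backwards in time, up to an error that is integrable in $\tau$.
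5. On a fixed early slice the Hadamard condition determines the state on the range of this cut-off.

The change of coordinates in step 3 comes from the $SL(2,\mathbb R)$ symmetry of the near-horizon geometry [BH]. It is a version of the known map to the near-extremal throat [BHSS]. The scaling in (A3) is the one used in [GZ]. Step 4 is a positive commutator estimate of the kind used for the red-shift effect [DR] and at radial points [Va]. Step 5 follows the idea of [FH].

### 2.3 Organization of the article

- Section 3 describes the spacetimes.
- Section 4 contains the classical scattering theory.
- Section 5 introduces the quantum fields and states the main theorem.
- Section 6 reduces its first part to a key theorem.
- Sections 7 and 8 contain the analysis in the tube.
- Section 9 completes the proofs.

## 3 The model of the collapse

### 3.1 The extremal Kerr–Newman metric

Let $M>0$, $a^2+Q^2=M^2$, $x=r-M$ and $\rho^2=r^2+a^2\cos^2\theta$. On the exterior $\mathcal M_0=\{x>0\}$ the metric and the potential are given by
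$$\rho^2g_0^{-1}=-\frac1{x^2}\big((r^2+a^2)\partial_t+a\partial_\varphi\big)^2+x^2\partial_r^2+\partial_\theta^2+\Big(a\sin\theta\,\partial_t+\frac{\partial_\varphi}{\sin\theta}\Big)^2,$$
$$A_{BL}=-\frac{Qr}{\rho^2}(dt-a\sin^2\theta\,d\varphi).$$
The tortoise coordinate is $r_*(r)=r+2M\log x-1/x$. We pass to ingoing co-rotating coordinates and a regular gauge:
$$v=t+r_*,\qquad \phi=\varphi-a(t+r+2M\log x),\qquad A_0=A_{BL}+d\big(QM(t+r+2M\log x)-Q\log x\big). \tag{3.1}$$
With $\rho_0^2=1-a^2\sin^2\theta$ we get
$$\rho^2g_0^{-1}=x^2\partial_x^2+2\partial_x\big((r^2+a^2)\partial_v-a(2Mx+x^2)\partial_\phi\big)+\partial_\theta^2+\Big(a\sin\theta\,\partial_v+\frac{\rho_0^2}{\sin\theta}\partial_\phi\Big)^2,$$
$$A_0=QM\,dv-\frac{Qr}{\rho^2}(\rho_0^2\,dv-a\sin^2\theta\,d\phi).$$
Both are smooth across $x=0$, and the $dv$ component of $A_0$ vanishes there. The near-horizon metric $g_{\rm NH}$ is defined by
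$$\rho_0^2\,g_{\rm NH}^{-1}=x^2\partial_x^2+2\partial_x(\partial_v-2aMx\,\partial_\phi)+\gamma^{-1},\qquad \gamma^{-1}=\partial_\theta^2+\frac{\rho_0^4}{\sin^2\theta}\partial_\phi^2. \tag{3.2}$$
Here $\gamma$ is a smooth metric on $S^2$.

### 3.2 Precise assumptions

For $v>0$ and $x>-1/(2v)$ put
$$X=x+\frac1v,\qquad \mathfrak t=v-r_*(M+X)=v+\frac1X-2M\log X-X-M.$$
Then $|x|\le X$ and $0<(vX)^{-1}<2$. On compact subsets of $\{x>0\}\times S^2$ we have $\mathfrak t-t=O(1/v)$, with all derivatives. For a large constant $t_0$ let
$$\mathcal U=\{(v,x):\ v>0,\ x>-1/(2v),\ \mathfrak t>t_0\}\times S^2 .$$

Let $\mathcal V$ be the set consisting of $X^{-1}\partial_v$, $X\partial_x$ and the three rotation fields of $S^2_{\theta,\phi}$. We say that a tensor satisfies a bound *in the sense of $\mathcal V$* if the bound holds for its components along $\mathcal V$ and for each of their iterated derivatives along $\mathcal V$. The formulas above show that for $X\le1$, in the sense of $\mathcal V$,
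$$g_{\rm NH}^{\pm1}=O(1),\qquad g_0^{-1}-g_{\rm NH}^{-1}=O(X),\qquad A_0=O(1),\qquad X\,d\mathfrak t=O(1). \tag{3.3}$$
They also give
$$\rho_0^2\,g_{\rm NH}^{-1}(X\,d\mathfrak t,X\,d\mathfrak t)=-\big(1+(vX)^{-1}\big)^2+O(X). \tag{3.4}$$

We make the following assumptions.

**(A1)** $(\mathcal M,g)$ is a smooth globally hyperbolic spin spacetime of dimension four, and $A$ is a smooth real one-form on it.

**(A2)** $\mathcal U$ is a causally convex open subset of $\mathcal M$. On $\mathcal U$ the form $d\mathfrak t$ is timelike and $\mathfrak t$ increases towards the future.

**(A3)** For every $R_0$, the tensors $g-g_0$ and $A-A_0$ tend to zero in the sense of $\mathcal V$ as $v\to\infty$, uniformly in $x\le R_0$.

Nothing else is assumed about $\mathcal M\setminus\mathcal U$, where the collapse takes place.

**Remark 3.1.** (i) Assumption (A3) is trivially satisfied if $(g,A)=(g_0,A_0)$ on $\mathcal U$. It also holds if the coordinate components of $g-g_0$ and $A-A_0$ are $O(v^{-2-\epsilon})$ together with all their derivatives along $v\partial_v$, $\partial_x$ and the rotations.

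(ii) Transversal derivatives may grow along the horizon, as in the Aretakis instability [Ar]. For example, $g=g_0+v^{-3}h(vx,\theta,\phi)\,dv^2$ satisfies (A3) for every smooth compactly supported $h$.

The next assumption is used only to identify the state of the incoming modes.

**(B)** For some $R_0>M$, the spacetime $\mathcal M$ contains the region $\mathcal O=\{t\in\mathbb R,\ r\ge R_0\}$ of $\mathcal M_0$, with its metric and potential, as an extension of $\mathcal U\cap\{r\ge R_0\}$. The slices $\mathcal O\cap\{t=c\}$ are acausal in $\mathcal M$.

## 4 Classical Dirac fields

### 4.1 Main results

We study the equation $(\gamma^\mu(\nabla_\mu-iqA_\mu)+m)\psi=0$, with $m\ge0$ and $q\in\mathbb R$. On $\mathcal M_0$ we use the gauge $A_{BL}$. The solutions of finite charge form a Hilbert space $\mathcal H$, which we identify with the data at $t=0$. The evolution is a unitary group $e^{-itH}$ commuting with $J=D_\varphi$. On the eigenspace $\mathcal H_k$ of $J$, where $k\in\mathbb Z+\frac12$, we have $K=H-\mu_k$ with
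$$\mu_k=ak+qQM.$$
Define
$$\mathcal H^\pm_{\rm hor}=\{f:\ \lim_{t\to\pm\infty}\|\mathbf 1_{r_*\ge C}\,e^{-itH}f\|=0\ \ \forall C\in\mathbb R\},$$
$$\mathcal H^\pm_{\infty}=\{f:\ \lim_{t\to\pm\infty}\|\mathbf 1_{r_*\le C}\,e^{-itH}f\|=0\ \ \forall C\in\mathbb R\}.$$
These spaces are closed and reduce $H$ and $J$. For a given sign they are orthogonal to each other and to all eigenvectors of $H$.

**Theorem 4.1 (Asymptotic completeness).** *For both signs, $\mathcal H=\mathcal H^\pm_{\rm hor}\oplus\mathcal H^\pm_\infty\oplus\ker K$.*

We write $P^\pm_{\rm hor}$ and $P^\pm_\infty$ for the corresponding projections.

### 4.2 Separation of variables

We use the form of the equation found by Chandrasekhar [Ch] and Page [Pa]. See [FKSY], where the spectral representation is derived for $\kappa>0$. Take the components of the spinor in the Carter frame, whose first two vectors are
$$\frac{(r^2+a^2)\partial_t+a\partial_\varphi}{\rho x},\qquad \frac x\rho\,\partial_r .$$
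Multiply them by $(\rho x\sin\theta)^{1/2}$ and by a smooth chiral phase. In $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$ the equation becomes
$$N\,i\partial_t\psi=\Big[\big(\sigma_3D_{r_*}+mr\Theta\,\sigma_1+V\big)\otimes1+\Theta\,\sigma_2\otimes\mathsf A_0\Big]\psi, \tag{4.1}$$
where
$$\Theta=\frac{x}{r^2+a^2},\qquad V=\frac{aD_\varphi+qQr}{r^2+a^2},\qquad N=1+a\Theta\sin\theta\,\sigma_2\otimes\sigma_2,$$
$$\mathsf A_E=\sigma_1D_\theta+\sigma_2\Big(\frac{D_\varphi}{\sin\theta}-aE\sin\theta\Big)+am\cos\theta\,\sigma_3 .$$
The sign of the last term depends on conventions and plays no role. The charge is $\int\psi^*N\psi\,dr_*d\theta d\varphi$, and $|N-1|\le\frac14$. The matrix $\sigma_3\otimes1$ is the radial velocity matrix in the Carter frame.

The operator $\mathsf A_E$ is the Dirac operator of the round sphere plus a smooth Hermitian potential that is affine in $E$. Fix $k$. By Rellich's theorem [Ka, VII.3.9], its restriction to $J=k$ has an orthonormal basis of eigenvectors $Y_j(E)$, with eigenvalues $\lambda_j(E)$, all analytic in $E\in\mathbb R$. By elliptic regularity the $Y_j$ represent spinors on $S^2$ that are jointly smooth in $E$ and the point.

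The function $e^{-iEt}R(r_*)\otimes Y_j(E)$ solves (4.1) if and only if
$$\big(\sigma_3D_{r_*}+\Theta(mr\sigma_1+\lambda_j\sigma_2)+V-E\big)R=0. \tag{4.2}$$
Let $I_k=\mathbb R\setminus\{\mu_k,m,-m\}$.

**Lemma 4.2.** *The following statements hold, with locally uniform errors and continuous dependence on $E$.*

*(i) If $E\ne\mu_k$, or if $|E|>m$, then at $r_*=-\infty$, respectively at $r_*=+\infty$, equation (4.2) has a basis of solutions*
$$e^{\pm i(pr_*+\ell\log|r_*|)}\Big(e_\pm+O\Big(\frac{\log|r_*|}{|r_*|}\Big)\Big),\qquad e_\pm^*\sigma_3e_\pm=\pm1,\quad e_+^*\sigma_3e_-=0 .$$
*At $-\infty$ we have $p=E-\mu_k$, the number $\ell$ is real and independent of $E$, and $(e_+,e_-)$ is the standard basis. At $+\infty$ we have $p=\operatorname{sgn}(E)\sqrt{E^2-m^2}$, and $\ell\in\mathbb R$ and $e_\pm$ are smooth in $E$. If $|E|<m$, one solution decays and one grows exponentially at $+\infty$.*

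*(ii) Let $E\in I_k$. For a bounded solution $R$, let $\alpha_\pm$ and $\beta_\pm$ be its coefficients in these bases at $-\infty$ and $+\infty$, with $\beta_\pm=0$ if $|E|<m$. The incoming amplitudes $(\alpha_+,\beta_-)$ can be prescribed freely and determine $R$. The same is true of the outgoing amplitudes $(\alpha_-,\beta_+)$. The map from the former to the latter is unitary. If $|E|>m$, the squared modulus $\Gamma_{kj}(E)$ of its off-diagonal entries is positive.*

**Proof.** Write (4.2) as $R'=\mathcal BR$. At either end,
$$\mathcal B=\mathcal B_0+\mathcal B_1/r_*+O(r_*^{-2}\log|r_*|),\qquad \mathcal B'=O(r_*^{-2}).$$
The eigenvalues of $\mathcal B$ are $\pm i\big((E-V)^2-\Theta^2(\lambda_j^2+m^2r^2)\big)^{1/2}$, and their limits are distinct. After diagonalization of $\mathcal B$ the remainder is $O(r_*^{-2})$. The Volterra iteration in Levinson's theorem [CL, Ch. 3, §8] then gives (i). At $-\infty$ we have $\Theta^2=O(r_*^{-2})$, so $\ell$ comes from $V$ alone.

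The current $R^*\sigma_3R$ is constant. Hence
$$|\alpha_+|^2+|\beta_-|^2=|\alpha_-|^2+|\beta_+|^2 .$$
If the incoming or the outgoing amplitudes vanish, then $\alpha_\pm=0$ and $R=0$. The space of bounded solutions has dimension two if $|E|>m$ and one if $|E|<m$. This gives bijectivity and unitarity. If $\Gamma_{kj}(E)=0$, the solution with incoming amplitudes $(1,0)$ has $\beta_\pm=0$. It then vanishes, which is impossible.### 4.3 Wave packets

Let $I\subset I_k$ be a compact interval. Let $R(r_*,E)$ be continuous on $\mathbb R\times I$, and suppose that for each $E$ it is bounded and solves (4.2) outside a fixed compact set. For $c\in L^2(I)$ put
$$\psi(t)=\frac1{\sqrt{2\pi}}\int_Ie^{-iEt}c(E)\,R(r_*,E)\otimes Y_j(E)\,dE. \tag{4.3}$$

**Lemma 4.3.** *The map $c\mapsto\psi(0)$ is bounded from $L^2(I)$ to $\mathcal H$. As $t\to-\infty$ we have $\psi(t)=\psi_{\rm hor}(t)+\psi_\infty(t)+o(1)$ in $\mathcal H$, where*
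$$\psi_{\rm hor}(t)=\mathbf 1_{r_*<-1}\frac{|r_*|^{i\ell}}{\sqrt{2\pi}}\int_Ie^{-iEt+i(E-\mu_k)r_*}\,c\,\alpha_+\;e_+\otimes Y_j\,dE. \tag{4.4}$$
*The term $\psi_\infty(t)$ is supported in $r_*>1$, tends to zero on bounded sets, and vanishes if $\beta_-=0$. As $t\to+\infty$ the analogous statement holds with the outgoing amplitudes.*

**Proof.** Subtract from $R$ the leading terms of Lemma 4.2 on $|r_*|>1$. The rest lies in $L^2(dr_*dE)$ and defines a compact operator. Since $e^{-iEt}c\rightharpoonup0$, its contribution tends to zero.

In each leading term take $p$ as variable of integration, and absorb the amplitude $\alpha_\pm$ or $\beta_\pm$ into $c$. The kernel is $e^{\pm ipr_*}$ times a function whose derivatives $\partial_{r_*}^n\partial_p^{n'}$ are $O(|r_*|^{-n}(1+\log|r_*|)^{n'})$. This function is a symbol of class $S^0_{1,1/2}$ with $r_*$ as frequency variable. The operator is therefore bounded on $L^2$ [Hö, Thm 18.6.3].

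By density we may now take the absorbed amplitude smooth and compactly supported. Since $dp/dE>0$, the phase of the two outgoing terms has an $E$-derivative of size $|t|+|r_*|$ when $t\to-\infty$. These terms tend to zero by integration by parts. The two incoming terms are $\psi_{\rm hor}$ and $\psi_\infty$, and on bounded sets they tend to zero by compactness. ∎

Let $c_1,c_2\in L^2$ have compact support in $I_k$, with $c_2=0$ on $|E|<m$. Denote by $\mathcal F^-_{kj}(c_1,c_2)$ the value at $t=0$ of the superposition (4.3) of the bounded solutions with incoming amplitudes $(c_1(E),c_2(E))$. Define $\mathcal F^+_{kj}$ in the same way with the outgoing amplitudes. We call these vectors *wave packets*. On them $H$ acts as multiplication by $E$. Lemma 4.3 and Plancherel's theorem give
$$\mathcal F^\pm_{kj}(c,0)\in\mathcal H^\pm_{\rm hor},\qquad \mathcal F^\pm_{kj}(0,c)\in\mathcal H^\pm_\infty,\qquad \|\mathcal F^\pm_{kj}(c,0)\|=\|c\|. \tag{4.5}$$

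We also have $\|\mathcal F^+_{kj}(0,c)\|=\|c\|$. Indeed, write $\mathcal F^-_{kj}(c,0)=\mathcal F^+_{kj}(c_1,c_2)$. Orthogonality, (4.5) and unitarity give
$$\|\mathcal F^+_{kj}(0,c_2)\|^2=\|c\|^2-\|c_1\|^2=\|c_2\|^2,$$
and $c_2$ is arbitrary because $\Gamma_{kj}>0$.

### 4.4 Proof of Theorem 4.1

By (4.5) it suffices to show that a vector $f\in\mathcal H_k$ orthogonal to all wave packets lies in $\ker K$.

Let $\chi\in C_0^\infty(I_k)$ and $w\in C_0^\infty(\mathbb R;\mathbb C^2)$, and put
$$F(t)=\frac1{\sqrt{2\pi}}\int e^{-iEt}\chi(E)\,w\otimes Y_j(E)\,dE .$$
By Lemma 4.2, equation (4.2) with right-hand side $-w$ has a unique bounded solution with zero incoming amplitudes, and a unique one with zero outgoing amplitudes. Both are continuous in $E$. Insert them in (4.3) with $c=\chi$. We obtain two solutions $\psi^{\rm ret}$ and $\psi^{\rm adv}$ of
$$(i\partial_t-H)\psi=N^{-1}F .$$
By Lemma 4.3 they tend to zero as $t\to-\infty$ and as $t\to+\infty$ respectively. Duhamel's formula yields
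$$\psi^{\rm ret}(0)-\psi^{\rm adv}(0)=-i\int e^{itH}N^{-1}F(t)\,dt .$$
The left side is a wave packet. Hence
$$\int\langle F(t),e^{-itH}f\rangle_{L^2}\,dt=0. \tag{4.6}$$

Now let $Y$ be any $L^2$ spinor on the sphere with $JY=kY$. Take $\chi_0\in C_0^\infty(\mathbb R)$ equal to $1$ near $0$. On $\operatorname{supp}\chi$, the function $\chi_0(\mathsf A_E/n)Y$ is a finite combination of the $Y_j(E)$ with smooth coefficients, so (4.6) holds with this function in place of $Y_j(E)$.

It converges to $Y$ as $n\to\infty$. Its $E$-derivative is $O(1/n)$, as one sees by writing $\chi_0$ as a Fourier integral and using that $\partial_E\mathsf A_E$ is bounded. The corresponding functions $F$ therefore converge in $L^1_tL^2$, and (4.6) holds with $Y$ in place of $Y_j(E)$. This says that $\bar\chi(H)f=0$.

Thus $f$ is a sum of eigenvectors with eigenvalues in $\{\mu_k,m,-m\}$. The components along the $Y_j(E)$ of an eigenvector with eigenvalue $E$ are $L^2$ solutions of (4.2). If $E\ne\mu_k$ they vanish, by Lemma 4.2(i) at $-\infty$. Hence $Kf=0$. ∎

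The proof shows that $\mathcal H^\pm_{\rm hor}$ and $\mathcal H^\pm_\infty$ are the closed spans of the packets in (4.5).

### 4.5 The Dirac equation on $\mathcal M$

Let $\mathcal K$ be the Hilbert space of solutions of finite charge on $\mathcal M$. For a test spinor $F$, define $GF\in\mathcal K$ by
$$\langle GF,\psi\rangle=\int\bar F\psi\,d{\rm vol}_g\qquad\text{for all }\psi\in\mathcal K,$$
where the bar is the Dirac adjoint. Up to a constant factor, $G$ is the causal propagator. Define $G_0$ on $\mathcal M_0$ in the same way. Its range is dense in $\mathcal H$.

A compact acausal spacelike hypersurface with boundary is contained in a spacelike Cauchy hypersurface [BS, Thm 1.1]. Since the charge density is positive, restriction to an acausal spacelike hypersurface is a contraction from $\mathcal K$ to $L^2$. By (A2) this applies to the level sets of $\mathfrak t$.

Given a spacelike foliation by the level sets of a function $\tau$, we use orthonormal frames adapted to the slices and absorb the square root of the volume density into the spinor. The equation then reads
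$$i\partial_\tau u=\mathsf H(\tau)u, \tag{4.7}$$
with $\mathsf H$ symmetric and of first order. Its principal symbol $h$ has two double eigenvalues $h_-<h_+$, with $-h_\pm d\tau+\xi\in\mathcal N^\pm$. The eigenprojections are
$$\pi_\pm(\xi)=\tfrac12\big(1\pm\alpha(\xi/|\xi|)\big),$$
where $\alpha(e)$ is the velocity matrix in the direction $e$.

For a test spinor $F$ on $\mathcal M_0$, let $F^T$ be its translate by $T$ in $t$. Then $G_0F^T=e^{iTH}G_0F$. For large $T$ we regard $F^T$ as a test spinor on $\mathcal M$. For this we use the gauge transformation (3.1) and identify orthonormal frames by the $g_0$-symmetric isometry that is close to the identity.

**Lemma 4.4.** *As $T\to\infty$, the solution $GF^T$, translated back by $T$, converges to $G_0F$ in $C^\infty_{\rm loc}(\mathcal M_0)$. Moreover $\langle GF_1^T,GF_2^T\rangle\to\langle G_0F_1,G_0F_2\rangle$.*

**Proof.** On compact subsets of $\mathcal M_0$ the translates of $g$, $A$ and $\mathfrak t$ converge smoothly to $g_0$, $A_0$ and $t$. By (A2), a causal curve joining $\operatorname{supp}F^T$ to the translate of a given compact set stays in $\mathcal U$, and $\mathfrak t$ is monotone along it. Since $|dr_*/dt|$ is bounded on causal curves of $\mathcal M_0$, for large $T$ the curve stays in the translate of a fixed compact set. The first claim is then the continuous dependence of solutions of symmetric hyperbolic systems on the coefficients. The second follows from the definition of $G$. ∎

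## 5 Dirac quantum fields

### 5.1 Hadamard states

The algebra ${\rm CAR}(\mathcal K)$ is generated by elements $\Psi(\psi)$, antilinear in $\psi$, with
$$\{\Psi(\psi),\Psi(\psi')\}=0,\qquad \{\Psi(\psi),\Psi^*(\psi')\}=\langle\psi,\psi'\rangle .$$
A state $\omega$ has covariances $C^\pm\ge0$, with $C^++C^-=1$, defined by
$$\omega(\Psi(\psi)\Psi^*(\psi'))=\langle\psi,C^+\psi'\rangle,\qquad \omega(\Psi^*(\psi')\Psi(\psi))=\langle\psi,C^-\psi'\rangle .$$
It is *Hadamard* if the distributions $\langle GF,C^\pm GF'\rangle$ have primed wave front set in $\mathcal N^\pm\times\mathcal N^\pm$ (see [SV]). We do not assume that $\omega$ is quasi-free. The Hadamard condition enters through the following lemma; compare [GHW].

**Lemma 5.1.** *Let $\omega$ be Hadamard.*

*(i) For every $\psi\in\mathcal K$ we have ${\rm WF}\big((C^\mp)^{1/2}\psi\big)\subset\mathcal N^\mp$.*

*(ii) Let $\mathsf r$ be the restriction to a level set of $\mathfrak t$. Let $P$ be a compactly supported pseudodifferential operator of order zero on it, whose principal symbol is a scalar multiple of $\pi_\pm$. Then $P\,\mathsf r\,(C^\mp)^{1/2}$ is compact.*

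**Proof.** Put $u=(C^\mp)^{1/2}\psi$. Then
$$\Big|\int\bar Fu\,d{\rm vol}_g\Big|\le\|\psi\|\,\langle GF,C^\mp GF\rangle^{1/2}.$$
Take for $F$ a localized plane wave with covector in a small cone disjoint from $\mathcal N^\mp$. The right side decreases rapidly, which proves (i).

For (ii), extend $P$ to nearby slices with the same condition on its symbol. Then $P\mathsf H-{\rm Op}(h_\pm)P$ has order zero, so (4.7) gives
$$(i\partial_\tau-{\rm Op}(h_\pm))Pu\in L^2_{\rm loc}.$$
The set ${\rm WF}(u)$ does not meet the conormal bundle of the slices. Tangential operators therefore act on $u$ as pseudodifferential operators [Hö, Thm 18.1.35], and ${\rm WF}(Pu)\subset\mathcal N^\mp$. On this set $i\partial_\tau-{\rm Op}(h_\pm)$ is elliptic. Hence $Pu\in H^1_{\rm loc}$, and its trace lies in $H^{1/2}$. The closed graph theorem and Rellich's lemma finish the proof. ∎

### 5.2 The Hawking effect

A state $\omega_\infty$ on ${\rm CAR}(\mathcal H)$ is a *limit state* of $\omega$ if, along some sequence $T\to\infty$,
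$$\omega\big(\Psi^\#(GF_1^T)\cdots\Psi^\#(GF_n^T)\big)\longrightarrow\omega_\infty\big(\Psi^\#(G_0F_1)\cdots\Psi^\#(G_0F_n)\big)$$
for all test spinors $F_i$ on $\mathcal M_0$. Here each $\Psi^\#$ is $\Psi$ or $\Psi^*$. Since $\|\Psi(\psi)\|=\|\psi\|$ and $\mathcal H$ is separable, Lemma 4.4 shows that every sequence $T\to\infty$ has such a subsequence.

Under (B), let $\mathsf r_c$ be the restriction to $\mathcal O\cap\{t=c\}$. Let $\chi_\infty(r)\in[0,1]$ be smooth, equal to $0$ for $r\le R_0+1$ and to $1$ for large $r$. Put
$$\mathcal J_c=\mathsf r_c^*\,\chi_\infty\,e^{-icH}:\mathcal H\to\mathcal K .$$
In Section 9.2 we show that $W=\operatorname{s-lim}_{c\to-\infty}\mathcal J_c$ exists on $\mathcal H^-_\infty$. We call $\omega$ an *in-vacuum* if
$$C^\mp W\,\mathbf 1_{\mathbb R^\pm}(H)P^-_\infty=0$$
for both signs. This means that no particles or antiparticles come in from infinity. The ground state of a star that is stationary before the collapse is an example, since $W$ then intertwines the two Hamiltonians.

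**Theorem 5.2 (Hawking effect).** *Assume (A1)–(A3). Let $\omega$ be a Hadamard state and $\omega_\infty$ a limit state of $\omega$.*

*(i) The restriction of $\omega_\infty$ to ${\rm CAR}(\mathcal H^-_{\rm hor})$ is the Fock state with covariances $\mathbf 1_{\mathbb R^\pm}(K)$. Moreover $\omega_\infty(Z_1Z_2)=\omega_\infty(Z_1)\omega_\infty(Z_2)$ for $Z_1\in{\rm CAR}(\mathcal H^-_{\rm hor})$ and $Z_2\in{\rm CAR}((\mathcal H^-_{\rm hor})^\perp)$.*

*(ii) Suppose also that (B) holds and that $\omega$ is an in-vacuum. Then the restriction of $\omega_\infty$ to ${\rm CAR}((\ker K)^\perp)$ is the Fock state with covariances*
$$\mathbf 1_{\mathbb R^\pm}(K)P^-_{\rm hor}+\mathbf 1_{\mathbb R^\pm}(H)P^-_\infty .$$
*In particular, if $\ker K=0$, all correlation functions converge as $T\to\infty$.*

Part (i) contains Theorem 1.1. The next statement gives the radiation seen at infinity.

**Corollary 5.3.** *In the situation of (ii), let $f=\mathcal F^+_{kj}(0,c)$ with $\|c\|=1$. If $c$ is supported in $E>m$, the mean number of particles in the mode $f$ is*
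$$\int_{E(E-\mu_k)<0}\Gamma_{kj}(E)\,|c(E)|^2\,dE. \tag{5.1}$$
*If $c$ is supported in $E<-m$, the same formula gives the mean number of antiparticles. All these numbers vanish if and only if $a=0$ and $|q|\le m$.*

The space $\ker K$ can be nontrivial. Schmid [Sc] found such bound states for massive fields on extreme Kerr, for particular values of the parameters. The theorem cannot be extended to them.

**Proposition 5.4.** *Assume (A1), (A2) and $(g,A)=(g_0,A_0)$ on $\mathcal U$. Let $f\in\ker K\cap\mathcal H_k$ be a unit vector, $n\in[0,1]$ and $\epsilon>0$. The covariances of any Hadamard state can be changed by a finite rank operator so that the associated quasi-free state is Hadamard and all its limit states satisfy $|\omega_\infty(\Psi^*(f)\Psi(f))-n|\le\epsilon$.*

## 6 Reductions

For a test spinor $F$ on $\mathcal M_0$ put
$$p_\pm(G_0F)=\limsup_{T\to\infty}\|(C^\mp)^{1/2}GF^T\| .$$
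By Lemma 4.4 this is a well defined seminorm, bounded by the norm of $\mathcal H$. It therefore extends continuously to $\mathcal H$.

**Theorem 6.1 (Key theorem).** *Let $f=\mathcal F^-_{kj}(c,0)$, where $c\in C_0^\infty(I_k)$ is supported in $\pm(E-\mu_k)>0$ and $\|c\|=1$. Then $p_\pm(f)=0$.*

**Proof of Theorem 5.2(i), assuming Theorem 6.1.** These packets span a dense subspace of $\mathbf 1_{\mathbb R^\pm}(K)\mathcal H^-_{\rm hor}$, so $p_\pm$ vanishes on that space.

Call an *annihilator* an element $\Psi(f)$ with $f\in\mathbf 1_{\mathbb R^+}(K)\mathcal H^-_{\rm hor}$, or an element $\Psi^*(f)$ with $f\in\mathbf 1_{\mathbb R^-}(K)\mathcal H^-_{\rm hor}$. Every annihilator $\mathsf a$ satisfies $\omega_\infty(\mathsf a^*\mathsf a)=0$. By the Cauchy–Schwarz inequality,
$$\omega_\infty(Z\mathsf a)=\omega_\infty(\mathsf a^*Z)=0\qquad\text{for all }Z.$$
Let $Z_1$ and $Z_2$ be monomials. Put $Z_1$ in normal order and anticommute its annihilators through $Z_2$. Only the scalar term of $Z_1$ contributes to $\omega_\infty(Z_1Z_2)$, and this term is the Fock expectation of $Z_1$. ∎

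## 7 Coordinates along an outgoing ray

The curve $x=2/(T-v)$ describes an outgoing null hypersurface of $g_{\rm NH}$. For $0<v<T$ put $w=v/T$ and
$$L=\frac{v(T-v)}T,\qquad s=\log\frac{Tv}{T-v},\qquad z=Lx-2w,\qquad \tilde\phi=\phi-4aM\log(1-w). \tag{7.1}$$
The hypersurface becomes $z=0$. We have $ds=dv/L$, $\partial_x=L\partial_z$ and
$$L\partial_v=\partial_s+\big((1-2w)(z+2w)-2w(1-w)\big)\partial_z+4aMw\,\partial_{\tilde\phi}. \tag{7.2}$$
Insert this and $Lx=z+2w$ into (3.2). All terms containing $w$ cancel, and we obtain
$$\rho_0^2\,g_{\rm NH}^{-1}=z(z+2)\,\partial_z^2+2\partial_z\big(\partial_s-2aMz\,\partial_{\tilde\phi}\big)+\gamma^{-1}. \tag{7.3}$$
This metric is independent of $s$ and of $T$. It has a Killing horizon of surface gravity one at $z=0$.

We use these coordinates where $|z|\le\frac14$ and $\min(v,T-v)$ exceeds a large constant. There $x>-1/(2v)$, and
$$LX=1+w+z\in[\tfrac34,\tfrac94],\qquad \tfrac12\min(v,T-v)\le L\le\min(v,T-v). \tag{7.4}$$
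For $t_1$ and $S$ large and $T>t_1+S$, the *tube* is the part of this region where $|z|\le z_0$ and $t_1\le\mathfrak t\le T-S$. Write $\hat y=(\theta,\tilde\phi)\in S^2$, and let $(\zeta,\eta)$ be dual to $(z,\hat y)$.

**Lemma 7.1.** *There is $z_0>0$ such that the tube carries coordinates $(\tau,z,\hat y)$, with $\tau\in[\tau_0,\tau_1]$ an increasing function of $\mathfrak t$, which have the following properties uniformly in $t_1$, $S$ and $T$.*

*(i) The components of $g$, $g^{-1}$ and $A$ are bounded with all derivatives, and $d\tau$ is uniformly timelike.*

*(ii) For $\pm\zeta>0$ and $|\eta|\le z_0|\zeta|$,*
$$h_\pm=z\zeta+|\zeta|(Q_1+Q_2),$$
*where the $Q_i$ are functions of $(\tau,z,\hat y,\eta/|\zeta|)$. The function $Q_1$ is bounded with all derivatives and vanishes to second order at $z=0$, $\eta=0$. The norm $\varepsilon=\|Q_2\|_{C^1}$ tends to zero as $\min(t_1,S)\to\infty$.*

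*Moreover, $\tau_1-\tau_0\to\infty$ as $T\to\infty$ for fixed $t_1$ and $S$.*

**Proof.** We have $\partial_sw=w(1-w)$. By (7.2) and (7.4), the fields $\partial_s$, $\partial_z$ and the rotations of $\hat y$ are combinations of the fields in $\mathcal V$, and conversely, with coefficients that are bounded with all derivatives. So bounds in the sense of $\mathcal V$ are ordinary $C^\infty$ bounds in the coordinates $(s,z,\hat y)$.

Since $\mathfrak t=v+O(L)$, both $v$ and $T-v$ tend to infinity on the tube as $\min(t_1,S)\to\infty$. Hence $X\to0$ there. By (3.3) and (A3), the potential $A$ is bounded in $C^\infty$, and the difference between $g$ and the metric (7.3) tends to zero in $C^\infty$.

By (3.3) and (3.4), $L^{-1}d\mathfrak t$ is bounded with all derivatives and uniformly timelike. At $z=0$ the field $\partial_s$ is null and future directed for (7.3), so $L^{-1}\partial_s\mathfrak t$ is bounded below there. The derivatives of $\log L$ in $s$ are bounded.

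Define $\tau$ as the function of $\mathfrak t$ that equals $s$ at $z=0$. The implicit function theorem shows that $(s,z)\mapsto(\tau,z)$ is a diffeomorphism with uniform bounds on $|z|\le z_0$, for some fixed $z_0$. This proves (i). Note that $\tau_s=1+O(z)$. Also $\tau_z<0$ at $z=0$, because $d\tau$ is timelike.

The covector $-h\,d\tau+\zeta\,dz+\eta$ is null for (7.3) if and only if
$$z(z+2)\zeta'^2-2\zeta'\big(h\tau_s+2aMz\,\eta_{\tilde\phi}\big)+|\eta|_\gamma^2=0,\qquad \zeta'=\zeta-h\tau_z .$$
At $z=0$, $\eta=0$ the roots are $h=0$ and $h=\zeta/\tau_z$. The first is $h_+$ if $\zeta>0$ and $h_-$ if $\zeta<0$. Expanding this simple root gives $z\zeta+|\zeta|Q_1$. Passing from (7.3) to $g$ adds $|\zeta|Q_2$. The last claim follows from the formula for $s$. ∎

## 8 Propagation of high frequencies

### 8.1 Diagonalization

Put $y=(1+z)\hat y\in\mathbb R^3$. Outside $|z|\le z_0/2$ we interpolate the lapse, the shift and the spatial metric with the flat ones, and we cut off $A$. We trivialize the spinors by orthonormalizing the Cartesian frame of the slices. The operator $\mathsf H(\tau)$ of (4.7) is then defined on $\mathbb R^3$, and its coefficients are bounded with all derivatives in $(\tau,y)$.

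We use the Weyl quantization ${\rm Op}$, the symbol classes $S^n=S^n_{1,0}$ and the corresponding operator classes $\Psi^n$. All bounds below are uniform in $\tau$, $S$ and $T$. For a family $P(\tau)$ let
$$\mathcal DP=\partial_\tau P+i[\mathsf H,P].$$
Fix a sign $\pm$ and write $\pi=\pi_\pm$. The next lemma is the first step of the classical decoupling of hyperbolic systems [Ta].

**Lemma 8.1.** *There is a selfadjoint family $\Pi(\tau)\in\Psi^0$ with principal symbol $\pi$ such that $\mathcal D\Pi\in\Psi^{-1}$.*

**Proof.** Let $P={\rm Op}(\pi)$, with the symbol cut off near $\xi=0$. Since $[h,\pi]=0$, we have $\mathcal DP\in\Psi^0$. Let $d$ be its principal symbol.

The operator $P^2-P\in\Psi^{-1}$ commutes with $P$. Its principal symbol therefore commutes with $\pi$, and hence with $h$. Thus $\mathcal D(P^2-P)\in\Psi^{-1}$, which gives $d\pi+\pi d=d$. So $d$ is off-diagonal with respect to $\pi$.

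Since $h_+-h_-\gtrsim|\xi|$, there is a Hermitian off-diagonal $p\in S^{-1}$ with $i[h,p]=-d$ for large $\xi$. Take $\Pi=P+{\rm Op}(p)$. ∎

### 8.2 The Hamiltonian flow and a monotone observable

Let $\varrho=z^2+|\eta|^2/\zeta^2$, where $|\eta|$ is the round norm. A dot denotes the derivative $\partial_\tau+\{h_\pm,\cdot\}$ along the flow. The flow of $z\zeta$ is $\dot z=z$, $\dot\zeta=-\zeta$, with $\hat y$ and $\eta$ constant. Lemma 7.1(ii) therefore gives, for $\pm\zeta>0$ and $\varrho$ small,
$$\dot\varrho=2\varrho+O(\varrho^{3/2}+\varepsilon),\qquad \dot\zeta/\zeta=-1+O(\varrho^{1/2}+\varepsilon).$$
We fix $\delta\in(0,z_0/8)$ small. We then fix $t_1$ and a lower bound for $S$ so large that
$$\dot\varrho>0\ \ \text{for } \delta^2/2\le\varrho\le\delta^2,\qquad \dot\zeta/\zeta\le-\tfrac12\ \ \text{for }\varrho\le\delta^2. \tag{8.1}$$

Let $\chi_1$ be smooth and nonincreasing, equal to $1$ on $[0,\delta^2/2]$ and to $0$ on $[\delta^2,\infty)$. Let $\chi_2$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\Lambda_0\ge1$ put
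$$\Lambda(\tau)=\Lambda_0e^{(\tau_1-\tau)/2},\qquad b=\chi_1(\varrho)\,\chi_2(\pm\zeta/\Lambda),\qquad B(\tau)=\Pi\,{\rm Op}(b)\,\Pi .$$
By (8.1) we have $\dot b\le0$.

The symbols $b$ and $\partial_\tau b$ are bounded in $S^0$ and supported in $|\xi|\gtrsim\Lambda$. Hence
$$\Lambda b\ \text{ and }\ \Lambda\,\partial_\tau b\quad\text{are bounded in }S^1. \tag{8.2}$$
In particular, any remainder of the calculus that is linear in $b$ and of order $-1$ has norm $O(\Lambda^{-1})$ on $L^2$.

Finally, let $\chi(z)\in[0,1]$ be smooth, equal to $1$ for $|z|\le z_0/4$ and supported in $|z|<z_0/2$. For $\psi\in\mathcal K$, let $\mathsf r_\tau\psi$ be its restriction to the slice $\tau$ of the tube, and put $u(\tau)=\chi\,\mathsf r_\tau\psi$.

**Proposition 8.2.** *There is a constant $C$, independent of $\Lambda_0$, $S$ and $T$, such that $\|B(\tau)\|\le1+C/\Lambda(\tau)$ and, for all $\psi\in\mathcal K$,*
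$$\langle u,Bu\rangle(\tau_0)\ge\langle u,Bu\rangle(\tau_1)-C\Lambda_0^{-1}\|\psi\|^2. \tag{8.3}$$

**Proof.** We use the sharp Gårding inequality for systems [Hö, Thm 18.6.14]. It says that if a Hermitian matrix symbol $e\ge0$ lies in a bounded subset of $S^1$, then ${\rm Op}(e)\ge-C$.

By (8.2), $B={\rm Op}(b\pi)+O(\Lambda^{-1})$. Let $\tilde b(\xi)\in[0,1]$ be a smooth function of $\xi/\Lambda$ that vanishes near $0$ and equals $1$ on $\operatorname{supp}b$. Apply the Gårding inequality to $\Lambda b\pi$ and to $\Lambda(\tilde b-b\pi)$. We get
$$-C/\Lambda\le B\le\tilde b(D)+C/\Lambda,$$
which proves the norm bound.

By Lemma 8.1 and (8.2),
$$\mathcal DB=\Pi\,(\mathcal D\,{\rm Op}(b))\,\Pi+O(\Lambda^{-1})={\rm Op}\big(\pi(\partial_\tau b+\{h,b\})\pi\big)+O(\Lambda^{-1}).$$
Differentiating $h\pi=h_\pm\pi$ gives $\pi(dh)\pi=(dh_\pm)\pi$. So the symbol on the right is $\dot b\,\pi\le0$. The Gårding inequality, applied to $-\Lambda\dot b\,\pi$, gives $\mathcal DB\le C/\Lambda$.

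By density we may take $\psi$ smooth. Then
$$\partial_\tau u=-i\mathsf Hu+i[\mathsf H,\chi]\,\mathsf r_\tau\psi .$$
The commutator $[\mathsf H,\chi]$ is a multiplication operator supported away from $|z|\le\delta$, so $B[\mathsf H,\chi]=O(\Lambda^{-1})$. Since $\mathsf r_\tau$ is a contraction,
$$\frac d{d\tau}\langle u,Bu\rangle\le C\Lambda(\tau)^{-1}\|\psi\|^2 .$$
The inequality (8.3) follows because $\int_{\tau_0}^{\tau_1}\Lambda^{-1}d\tau\le2/\Lambda_0$. ∎

### 8.3 The two ends of the tube

**Lemma 8.3.** *Let $f$ be as in Theorem 6.1. Let $\|G_0F-f\|\le\epsilon\le1$ and $\psi=GF^T$. Then, for fixed $\Lambda_0$,*
$$\liminf_{S\to\infty}\ \liminf_{T\to\infty}\ \langle u,Bu\rangle(\tau_1)\ge1-C\epsilon,$$
*where $C$ is independent of $\epsilon$ and $\Lambda_0$.*

**Proof.** Fix $S$ and translate back by $T$. As $T\to\infty$, the last slice of the tube converges smoothly to a part of $\{t=-S\}$. The metric converges to $g_0$, and $\psi$ converges to $G_0F$ by Lemma 4.4.

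The operator $B$ is uniformly bounded. Up to an error $C\epsilon$ we may therefore replace $u$ by $\chi e^{iSH}f$, written in the coordinates and frame of the tube. By Lemma 4.3, up to an error that vanishes as $S\to\infty$, we may replace $e^{iSH}f$ by the profile (4.4) at $t=-S$.

On the limit slice, $z=(S-r_*)x-2$. Write $r_*+S=S\vartheta_S(z)$. Then $\vartheta_S(z)\to z/(1+z)$ in $C^\infty$ as $S\to\infty$.

By (3.1) and (7.1), the difference $\tilde\phi-\varphi$ and the gauge function are, on this slice, functions of $z$ whose derivatives are bounded uniformly in $S$. The same is true of $\log|r_*|$. Since $x\simeq X$ there, the Carter frame, after a rotation of its two angular vectors near the poles, has components that are bounded in $C^\infty$ in the tube coordinates.

With $\nu=E-\mu_k$, the profile multiplied by $\chi$ thus takes the form
$$u_S(y)=S^{1/2}\int e^{i\nu S\vartheta_S(z)}\,\mathsf u_S(y,\nu)\,d\nu .$$
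The amplitudes $\mathsf u_S$ are bounded in $C^\infty$, and their supports lie in a fixed compact subset of $\mathbb R^3\times\{\pm\nu>0\}$. Integration by parts in $\nu$ shows that $u_S$ concentrates at $z=0$. Also $\|u_S\|\to1$.

The profile lies in the eigenspace $\sigma_3\otimes1=1$. The Carter frame differs from a frame adapted to the slice by a boost of velocity $a\Theta\sin\theta=O(1/S)$. Since $\pi_\pm(\pm dz)=\frac12(1+\alpha(dz/|dz|))$, it follows that
$$\pi(y,\pm dz)\,\mathsf u_S=\mathsf u_S+O(1/S).$$

For large $S$ we have $\chi_2=1$ at the covectors $\nu S\,d\vartheta_S$. The expansion of a pseudodifferential operator applied to an oscillating function gives, in $L^2$ and uniformly in $\nu$,
$$B\big(e^{i\nu S\vartheta_S}\mathsf u_S\big)=e^{i\nu S\vartheta_S}\chi_1(z^2)\,\pi(y,\pm dz)\,\mathsf u_S+O(1/S).$$
Hence $Bu_S=\chi_1(z^2)u_S+O(S^{-1/2})=u_S+o(1)$, and the lemma follows. ∎

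**Lemma 8.4.** *For fixed $\Lambda_0$ and $S$, we have $\|B(\tau_0)\,\chi\,\mathsf r_{\tau_0}(C^\mp)^{1/2}\|\to0$ as $T\to\infty$.*

**Proof.** The first slice of the tube lies in the fixed hypersurface $\{\mathfrak t=t_1\}$. Its coordinates $(z,\tilde\phi)$ converge smoothly to $(vx,\phi)$ as $T\to\infty$. Choose $P$ as in Lemma 5.1(ii), independent of $T$, with principal symbol $\pi$ over a neighborhood of $\operatorname{supp}\chi$.

By Lemma 7.1, $\Lambda(\tau_0)\to\infty$. By (8.2), $B\chi(1-P)=O(\Lambda^{-1})$ on $L^2$. The operators $B\chi$ are uniformly bounded on $L^2$ and are $O(\Lambda^{-1})$ from $H^1$ to $L^2$, so they tend to zero strongly. Composed with the compact operator $P\,\mathsf r\,(C^\mp)^{1/2}$, they tend to zero in norm. ∎

## 9 Proof of the main theorem

### 9.1 The term near the horizon

**Proof of Theorem 6.1.** Let $0<\epsilon\le1$. Choose $F$ with $\|G_0F-f\|\le\epsilon$, and put $\psi_T=GF^T$ and $\Lambda_0=1/\epsilon$. By Lemma 4.4, $\|\psi_T\|\le1+2\epsilon$ for large $T$. Define a selfadjoint operator on $\mathcal K$ by
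$$Z_T=(\chi\mathsf r_{\tau_0})^*B(\tau_0)\,\chi\mathsf r_{\tau_0}.$$
By Lemma 8.3 and Proposition 8.2, we can fix $S$ so that for all large $T$
$$\langle\psi_T,Z_T\psi_T\rangle\ge1-C\epsilon,\qquad \|Z_T\|\le1+C\epsilon .$$
Expanding the square gives $\|\psi_T-Z_T\psi_T\|^2\le C\epsilon$. By Lemma 8.4, after taking adjoints, $\|(C^\mp)^{1/2}Z_T\|\to0$.

Therefore $p_\pm(G_0F)\le C\sqrt\epsilon$, and $p_\pm(f)\le C\sqrt\epsilon+\epsilon$. The constant does not depend on $\epsilon$, so $p_\pm(f)=0$. ∎

This completes the proof of Theorem 5.2(i) and of Theorem 1.1.

### 9.2 The term at infinity

Assume (B). The operators $\mathcal J_c$ are contractions. Every $\psi\in\mathcal K$ solves the stationary Dirac equation in $\mathcal O$. Differentiating $\langle\mathsf r_c\psi,\chi_\infty e^{-icH}f\rangle$ in $c$, first for smooth data with compact support, we obtain
$$\|\mathcal J_cf-\mathcal J_{c'}f\|\le\int_c^{c'}\|[H,\chi_\infty]e^{-itH}f\|\,dt,\qquad c<c'. \tag{9.1}$$
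The commutator is a bounded multiplication operator with compact support.

For $|E|>m$ in $I_k$, all solutions of (4.2) are bounded. Consider the packets built on the solutions whose value at $r_*=0$ is a $C_0^\infty$ function of $E\in I_k\cap\{|E|>m\}$. These solutions are smooth in $E$, so the integrand in (9.1) decreases rapidly. By Lemma 4.3, the closed span of these packets contains $\mathcal H^-_\infty$.

Hence $W$ exists on $\mathcal H^-_\infty$. Translating in $t$ in (9.1), we also obtain, for $f\in\mathcal H^-_\infty$,
$$\lim_{S\to\infty}\ \sup_T\ \|(\mathcal J_{T-S}-W)e^{iTH}f\|=0. \tag{9.2}$$

**Proof of Theorem 5.2(ii).** Let $f\in\mathbf 1_{\mathbb R^\pm}(H)\mathcal H^-_\infty$, and let $F$ be a test spinor. By Lemma 4.4,
$$\limsup_{T\to\infty}\|GF^T-\mathcal J_{T-S}e^{iTH}f\|^2\le\|G_0F\|^2-2\operatorname{Re}\langle e^{iSH}G_0F,\chi_\infty e^{iSH}f\rangle+\|f\|^2 .$$
Since $f\in\mathcal H^-_\infty$, the right side tends to $\|G_0F-f\|^2$ as $S\to\infty$.

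The in-vacuum condition gives $(C^\mp)^{1/2}We^{iTH}f=0$. With (9.2) we get $p_\pm(G_0F)\le\|G_0F-f\|$. As $F$ is arbitrary, $p_\pm(f)=0$. The argument of Section 6 now applies, with the corresponding fields added to the list of annihilators. ∎

### 9.3 The emitted radiation and the bound states

**Proof of Corollary 5.3.** Write $f=\mathcal F^-_{kj}(c_1,c_2)$. By Lemma 4.2, $|c_1|^2=\Gamma_{kj}|c|^2$. If $c$ is supported in $E>m$, Theorem 5.2(ii) and (4.5) give
$$\omega_\infty(\Psi^*(f)\Psi(f))=\|\mathbf 1_{\mathbb R^-}(K)P^-_{\rm hor}f\|^2=\int_{E<\mu_k}\Gamma_{kj}|c|^2\,dE .$$
If $c$ is supported in $E<-m$, the number of antiparticles is $\omega_\infty(\Psi(f)\Psi^*(f))$. The same computation gives the integral over $E>\mu_k$.

Since $\Gamma_{kj}>0$, all these numbers vanish if and only if $|ak+qQM|\le m$ for every $k$. This forces $a=0$, and then $|Q|M=1$, so the condition becomes $|q|\le m$. ∎

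**Proof of Proposition 5.4.** Choose $F$ with $\|G_0F\|=1$ and $\|G_0F-f\|\le\epsilon/6$. A time translation multiplies $f$ by a phase, so we may assume that $F$ is supported in $\mathcal U\cap\mathcal M_0$. This set is causally convex in both $\mathcal M$ and $\mathcal M_0$. Hence, for $T\ge0$,
$$\|GF^T-e^{i\mu_kT}GF\|=\|(e^{iTH}-e^{i\mu_kT})G_0F\|\le\epsilon/3 .$$

Let $P$ be the orthogonal projection onto $GF$, and put
$$\tilde C^-=(1-P)C^-(1-P)+nP,\qquad \tilde C^+=1-\tilde C^- .$$
The solution $C^-GF=GF-C^+GF$ is smooth, because by Lemma 5.1(i) its wave front set lies in both $\mathcal N^-$ and $\mathcal N^+$. So $\tilde C^--C^-$ has finite rank and a smooth kernel, and the quasi-free state with covariances $\tilde C^\pm$ is Hadamard.

We have $\langle GF,\tilde C^-GF\rangle=n$. Therefore $|\langle GF^T,\tilde C^-GF^T\rangle-n|\le2\epsilon/3$ for all $T\ge0$. In a limit state, replacing $G_0F$ by $f$ changes this expectation by at most $\epsilon/3$. ∎
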